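# Effective shifts whose patterns have small circuits are sofic

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which effective two-dimensional shifts are sofic. Algorithmic complexity is known to give necessary conditions, and we show that it also gives a sufficient one. Suppose that every $n\times n$ pattern of an effective shift can be cut into $n^{1-\varepsilon}$ rectangles, on each of which a circuit of polylogarithmic size computes the letters from their coordinates. Then the shift is sofic. We assume no relation between the circuits of different patterns, and no efficient way to find them. This answers a question of Destombes.

The exponent $1$ cannot be exceeded. If circuits are replaced by logarithmic programs that print the whole pattern in polynomial time, the statement turns on exponential circuit lower bounds for the class $\mathsf E$. The main proof combines a hierarchical tiling, sparse sampling, and a counting argument that excludes errors in the cells that are never inspected.

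## 1. Introduction

### 1.1. Sofic shifts and effective shifts

A *shift* is a set of configurations $x:\mathbb Z^2\to A$, with $A$ finite, defined by forbidding finite patterns. It is *of finite type* if finitely many forbidden patterns suffice, and *effective* if a computably enumerable list suffices. It is *sofic* if it is the letter-by-letter image of a shift of finite type. Sofic shifts are effective, and a central problem is to understand when the converse holds.

Proofs of non-soficity bound the information that crosses the border of a square [10, 15, 17]. Proofs of soficity are constructions. They cover substitution shifts [20], effective shifts with constant columns [2, 13], Westrick's seas of squares [23], and Destombes's effective shifts with at most $n^{1-\varepsilon}$ black cells in each $n\times n$ square [9].

Callard, Guillon, Paviet Salomon and Vanier [7] gathered such constructions into one criterion; see also [6]. Roughly, it asks for a hierarchy of blocks with labels of sublinear length, in which the labels of the subblocks are produced from the label of the block in sublinear time. To apply it, one must first find such a hierarchy.

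### 1.2. Ways to measure the complexity of a pattern

Destombes's thesis is guided by an informal conjecture: an effective shift should be sofic when the essential information in each pattern has a short and efficient description. Its first open question [9, Question 1] asks for a measure of algorithmic complexity that explains both his theorem and Westrick's theorem on squares of distinct sizes.

Length of description is not enough, since some effective non-sofic shifts have patterns of Kolmogorov complexity $O(\log n)$ [10]. Efficiency can be added in two ways. One can ask that the whole pattern be printed quickly, or that each letter be computed quickly from its position. The second requirement leads to circuit size, which is polynomially related to the time-bounded Kolmogorov complexity $\mathrm{KT}$ of [1].

**Definition 1.** A shift is *succinct* if there are $\varepsilon>0$ and $c$ with the following property. For all large $n$, each of its $n\times n$ patterns can be partitioned into at most $n^{1-\varepsilon}$ rectangles, and on each rectangle some Boolean circuit of size at most $(\log n)^c$ computes the letter of a cell from its binary coordinates.

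A shift is *printable* if, for some $c$ and all large $n$, each of its $n\times n$ patterns is printed within $n^c$ steps by a program of at most $c\log n$ bits.

### 1.3. Main results

**Theorem 1.** *A succinct shift is sofic if and only if it is effective.*

This answers Destombes's question. The hypothesis concerns each pattern separately. The main difficulty is already present with a single rectangle.

**Corollary.** *An effective shift whose $n\times n$ patterns have circuit complexity, or $\mathrm{KT}$ complexity, at most $(\log n)^{O(1)}$ is sofic.*

The second theorem explains why we ask for access to single letters. Let $\mathsf E$ be the class of languages decidable in time $2^{O(k)}$ on inputs of length $k$.

**Theorem 2.**

*(a) If every effective printable shift is sofic, then every language in $\mathsf E$ has nondeterministic circuits of size $O(2^{(2/3+\delta)k})$ for every $\delta>0$.*

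*(b) If every language in $\mathsf E$ has nondeterministic circuits of size $O(2^{\delta k})$ for every $\delta>0$, then every effective printable shift is sofic.*

The conclusion of (a) contradicts hardness assumptions used in derandomisation [11]. So the printable form of the conjecture is presumably false. By (b), refuting it requires an exponential circuit lower bound for $\mathsf E$.

Section 2 treats the obstacles, including Theorem 2(a). Section 3 proves Theorem 1 and Theorem 2(b).

### 1.4. Basic definitions

A *pattern of a shift* is one that occurs in some configuration of the shift. Circuits have fan-in two, and their size counts inputs and gates. A nondeterministic circuit has extra inputs, and accepts if some choice of them makes it output $1$.

For an effective shift we fix an enumeration of forbidden square patterns. Such a pattern has *rank $j$* if it is enumerated within $j$ steps and has side at most $j$. Each one has rank $j$ for all large $j$.

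Products of sofic shifts are sofic, and so are their subshifts defined by finitely many local rules. The only substantial result on tilings that we use is the following.

**Theorem A** (Aubrun–Sablik [2]; Durand–Romashchenko–Shen [13]). *If $Y$ is an effective one-dimensional shift, then the configurations $(z_1,z_2)\mapsto y(z_1)$, for $y\in Y$, form a sofic shift.*

By a change of basis of $\mathbb Z^2$, we may replace $z_1$ by any linear form with coprime integer coefficients.

## 2. Two obstacles that a sufficient condition must avoid

### 2.1. Slightly more than $n$ rectangles are too many

The classical mirror argument shows that Theorem 1 fails with $O(n\log n)$ rectangles, even monochromatic ones.

For $k\ge1$ put $q=2^k$ and $K=kq$. On a blank background, write two equal $K\times K$ arrays of bits side by side, with spacing $q$ between bits. Take all translates of these configurations, together with all configurations that have at most one non-blank cell. This is an effective shift.

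If $n\ge q$, an $n\times n$ window contains at most $\min(4n^2/q^2,\,2K^2)=O(nk)=O(n\log n)$ bits. If $n<q$, it contains at most one.

The left array takes $2^{k^2q^2}$ values, while its border has $O(kq^2)$ cells. In a cover of finite type and for large $k$, two different arrays would therefore share a border. Exchanging them gives a configuration with unequal halves. So the shift is not sofic.

### 2.2. A cover of a printable shift compresses truth tables

As in [10, 12], we use the border of a square as a description of its interior.

*Proof of Theorem 2(a).* Let $\mathcal L\in\mathsf E$ and let $\delta>0$ be rational. By padding, it suffices to treat even lengths $k$. Put $q=2^{\lceil\delta k/2\rceil}$. Arrange the truth table of $\mathcal L$ at length $k$ as a square array. Repeat it periodically on $q\mathbb Z^2$, leave the other cells blank, and call the result $x_k$.

Let $X$ consist of the translates of all $x_k$ and the configurations with at most one non-blank cell. An $n\times n$ pattern with two non-blank cells comes from some $x_k$ with $q<n$, so $2^k\le n^{2/\delta}$. It can be printed in polynomial time from $n$, $k$ and an offset. Hence $X$ is closed, effective and printable.

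Suppose that $X$ is the image of a shift of finite type, which we may take to have nearest-neighbour rules. Fix a preimage of $x_k$. Cut one period of $x_k$ into squares of side $Kq$, where $K=2^{\lceil k/3\rceil}$, and record the border of each square in the preimage.

Any valid refilling of one of these borders projects to a configuration of $X$ that differs from $x_k$ in finitely many cells. That configuration has infinitely many non-blank cells, so it is doubly periodic, and therefore equals $x_k$.

A nondeterministic circuit can thus look up the relevant border, guess and check a filling, and read off the required bit. The table of borders costs $O(2^kq/K)$ gates and the filling costs $O(K^2q^2)$. Both are $O(2^{(2/3+\delta)k})$. ∎

## 3. A sufficient condition for soficity

### 3.1. Succinct shifts: examples and difficulties

By Theorem 1, every effective subshift of the following shifts is sofic.

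**Example 1.** A pattern with $t\geq1$ black cells splits into $O(t)$ monochromatic rectangles. So the sparse shifts of [9] are succinct.

**Example 2.** An $n\times n$ window meets $O(n^{2/3})$ disjoint squares of distinct sizes, by comparison of areas. Their complement splits into $O(n^{2/3})$ rectangles. So Westrick's shift of distinct squares is succinct.

**Example 3.** Fix $d$. Take the closure of the configurations $z\mapsto\lfloor Q(z)\rfloor\bmod 2$, where $Q$ is a real polynomial of degree at most $d$. We may reduce the coefficients modulo $2$. Prescribing $\lfloor Q\rfloor$ on $[0,n)^2$ is then a system of linear inequalities in boundedly many unknowns, with integer data of $O(\log n)$ bits. If it is solvable, it has a rational solution of $O(\log n)$ bits. So this shift is succinct with one rectangle.

A natural attempt at Theorem 1 lets each block of a hierarchy guess its description and compare it with those of its subblocks. This meets three difficulties.

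- *Comparing descriptions.* This is a circuit equivalence problem. Doing it cell by cell uses the whole plane at each of infinitely many levels.
- *Finding isolated errors.* Comparing on a sparse sample is affordable. But the guesses may depend on the sample, and one wrong cell can hide a forbidden pattern.
- *Sharing the work.* The rectangles may crowd into a region too small to process them.

Sections 3.2–3.4 set up the tools, and Section 3.5 combines them.

### 3.2. A model of computation: hierarchical verifiers

Let $\mathbb Z_2$ be the $2$-adic integers, with valuation $\nu$. Given $\omega\in\mathbb Z_2^2$, an *$\ell$-block*, or block of level $\ell$, is a square of side $2^\ell$ whose lower-left cell is congruent to $\omega$ modulo $2^\ell$. For $\ell\geq1$ it has four *children* of level $\ell-1$. Call $\omega$ *regular* if neither coordinate lies in $\mathbb Z$. In that case every finite set lies inside one block of each large level.

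**Definition 2.** A *verifier* is a computable sequence of circuits $V_1,V_2,\dots$. The circuit $V_\ell$ reads the label of an $\ell$-block and the labels of its children. Labels are bit strings whose length depends only on the level, and the label of a cell is its letter. The verifier *accepts* $(x,\omega)$ if the blocks can be labelled so that all circuits accept.

**Proposition 1.** *Let $0<\alpha<1$, and suppose that $V_\ell$ has size $O(2^{\alpha\ell})$. Suppose also that, for every regular $\omega$, the verifier accepts $(x,\omega)$ exactly when $x\in X$. Then $X$ is sofic.*

This is a variant of the criterion of [7], and we claim no novelty for it. We derive it from Theorem A, using sparse lines in the manner of Robinson [21] and the familiar device of shifting a dyadic grid by one third.

*Proof.* **Step 1: clauses.** Fix an integer $k$ with $k-1>\alpha k$. Call the $ku$-blocks *$u$-squares*, and fix a large $u_0$.

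For $u>u_0$, give each $u$-square Boolean variables for the labels of its subblocks of levels $k(u-1),\dots,ku$, and for the gates of the circuits between these levels. Clauses of three literals state that the gates are correct, that the circuits accept, and that the labels of level $k(u-1)$ equal those stored by the $(u-1)$-squares. There are $O(2^{\alpha ku})$ variables and clauses. Each clause mentions variables of at most one $(u-1)$-square.

A $u_0$-square has variables for its own label only. This label must extend to an accepted labelling of its subblocks over the letters of $x$, which is a finite condition. The verifier accepts exactly when all these conditions can be satisfied.

**Step 2: layout.** Let $\omega$ be regular. For a cell $z$, put $I=z_1-\omega_1$ and $J=z_2-\omega_2$. Call $\nu(I)$ the *order* of its column and $\nu(J)$ the order of its row.

A $u$-square has $2^{ku-u-1}$ columns of order $u$. Assign one to each variable. Each horizontal strip of its $(u-1)$-squares has $2^{k(u-1)-u-1}$ rows of order $u$. Assign $3ku$ consecutive such rows to each clause, $ku$ for each literal, in a strip containing the subsquare that the clause mentions, if any. There is room when $u_0$ is large.

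Let $\Gamma_u$ be the grid of cells with $\nu(J)=u$ and $\nu(I)\in\{u-1,u\}$. The *address* of a literal is the number of columns of $\Gamma_u$ in the $u$-square that lie to the left of its variable. It has at most $ku$ bits.

Mark column $I$ with $\rho(I)$ and row $J$ with $\rho(J)$, where $\rho$ records:

- the residue modulo $2^{ku_0}$;
- the order modulo $3$, which we denote by $p$;
- for a row of order $u$, whether it is the lowest such row of its $u$-square;
- for a row assigned to a clause, its address bit, the sign of its literal, and whether it begins or ends a literal or a clause;
- for a column of order $u-1$, whether it is the leftmost column of $\Gamma_u$ in its $u$-square.

Then $\rho$ is a computable, locally constant map from $\mathbb Z_2\setminus\{0\}$ to a finite set.

**Step 3: local rules.** Assume for now that each cell shows these marks, and also shows whether $\nu(J)=\nu(I)$ and whether $\nu(J)=\nu(2I)$.

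A column of order $u\ge u_0$ carries a bit, which may change only on the lowest row of order $u$ of a $u$-square. This bit is the value of its variable. It is visible on all rows of orders $u$ and $u+1$ in that square.

A row meets at most one grid $\Gamma_u$, and a column at most two. So one horizontal track and two vertical tracks, copied unchanged through the other cells, let adjacent cells of each $\Gamma_u$ exchange boundedly many bits.

The rows of a literal hold a binary counter. It is loaded with the address at the leftmost column of $\Gamma_u$ in the square, and decremented at each column of $\Gamma_u$. A borrow leaves its top row exactly once, at the column of the variable. There the truth value of the literal is written on a bit, which the top row carries back to the leftmost column. A vertical signal in that column checks that one literal of the clause is true.

The condition on $u_0$-squares is also local. These finitely many rules can be satisfied exactly when $(x,\omega)$ is accepted.

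**Step 4: producing the marks.** Let $Y$ be the set of sequences
$$n\mapsto\big(\rho(n-\eta-t/3)\big)_{t=0,1,2},\qquad \eta\in\mathbb Z_2,$$
where $\rho(0)$ may take any value. The $\eta$ compatible with a given word form an effectively closed set. By compactness, $Y$ is an effective shift.

Theorem A, applied to columns and to rows, gives the line marks for three hierarchies $\omega+(t/3,t/3)$. At least one of them is regular, because each coordinate is an integer for at most one $t$. For some $\omega$, all three are regular.

It remains to compare orders. Do the following for each of the three hierarchies; we need to analyse only the regular ones. For $\lambda\in\{1,2\}$ and each sign, Theorem A gives a layer showing $p(\lambda I\pm J+\delta)$, where $\delta\in\mathbb Z_2$ is arbitrary and depends on the layer. Require that the layer show $p(\lambda I)$ or $p(J)$ whenever these two differ.

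This rule holds if $\delta=0$. If $\delta\ne0$, it fails at a cell where $\nu(\lambda I)$ and $\nu(J)$ exceed $\nu(\delta)$ and the three valuations are distinct modulo $3$. So the rule forces $\delta=0$.

If $\nu(\lambda I)\ne\nu(J)$, both numbers $\lambda I\pm J$ have the smaller valuation. If $\nu(\lambda I)=\nu(J)$, one of them has valuation $\nu(J)+1$. Hence $\nu(\lambda I)=\nu(J)$ exactly when $p(\lambda I)=p(J)$ and one of the two layers differs from $p(J)$.

Finally, impose the rules of Step 3 for all three hierarchies over the same $x$. A regular hierarchy forces $x\in X$. Conversely, each $x\in X$ is obtained by taking all three regular. ∎

*Proof of Theorem 2(b).* Blocks below a fixed level hold their whole pattern. A higher $\ell$-block holds a program of at most $c\ell$ bits. The test is that this program prints, within $2^{c\ell}$ steps, the union of the four patterns given by the children, and that the result contains no forbidden pattern of rank $\ell$.

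For large $\ell$, this test is a language in $\mathsf E$ on inputs of length $\Theta(\ell)$. By hypothesis it has nondeterministic circuits of size $O(2^{\ell/2})$. Smallest such circuits can be found by exhaustive search. Add their guessed bits to the labels and apply Proposition 1. ∎

From now on we describe a verifier by the fields that a block *holds* and the tests that it performs. Their *cost* at level $h$ is their contribution to the size of $V_h$. Lists are padded with dummy records, which tests never accept as data.

We use sorting networks [3] freely. For lists of $N$ records of $Z$ bits, they test inclusion or equality of multisets at cost $O(NZ\log^2(2N))$. At the same cost they look up $N$ keys in a list and report the absent ones.

### 3.3. Descriptions and samples

Fix an effective succinct shift $X$. A *dyadic rectangle* is a product of two intervals of the form $[a2^s,(a+1)2^s)$.

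**Definition 3.** A *program* of level $\ell$ is a string of $\ell^c$ bits encoding a circuit $[0,2^\ell)^2\to A$. Malformed strings encode a constant. A *piece* is a dyadic rectangle together with a program. A *description* is a set of pieces whose rectangles partition $[0,2^\ell)^2$; it defines a pattern on this square. It is *short* if it has at most
$$r_\ell=2^{\lceil(1-\varepsilon)\ell\rceil}$$
pieces.

A rectangle splits into $O(\ell^2)$ dyadic ones. So we may decrease $\varepsilon$ to a rational in $(0,1)$ and increase $c$ to a positive integer so that, for large $\ell$, every $2^\ell\times2^\ell$ pattern of $X$ has a short description.

**Lemma 1.** *A partition of a dyadic rectangle into two or more dyadic rectangles refines one of its divisions into two halves.*

*Proof.* A part of full width and a part of full height would meet, so they would both be the whole rectangle. If no part has full width, cut vertically. Otherwise cut horizontally. ∎

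A block can check that a list is a short description at cost $r_\ell\,\mathrm{poly}(\ell)$. It also holds the rectangles that are cut when Lemma 1 is applied recursively, with the directions of the cuts. It tests the multiset identity
$$\{\text{parts}\}+\{\text{cut rectangles}\}=\{\text{whole square}\}+\{\text{halves of cut rectangles}\}.$$
Summing indicator functions shows that this identity forces a partition.

A block can also evaluate a short description at $N$ cells, for $N\le 2^{O(\ell)}$, at cost $(N+r_\ell)\,\mathrm{poly}(\ell)$. It guesses the piece containing each cell and tests inclusion of lists.

Encode the pieces of a given level by strings of equal length. For a description $L$, let $[L]$ be the integer written as a $1$ followed by the codes of its pieces in increasing order. We order descriptions by $[L]$.

**Lemma 2.** *Given letters on a subset of $[0,2^j)^2$, with $j$ large, the least description that agrees with them can be computed in time $2^{O(j^c)}$.*

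*Proof.* Some description agrees with them, since single cells may serve as pieces. Of two sets of pieces, the one with fewer pieces is smaller. For equal sizes, the smaller one contains the least element of the symmetric difference. So adjoining the same new pieces to both sets preserves the comparison.

By Lemma 1, the least solution on a dyadic rectangle is therefore a single piece, or the union of the least solutions on two halves. Apply dynamic programming to the $O(4^j)$ dyadic rectangles, trying all $2^{j^c}$ programs on each. ∎

Put $i_j=\lceil\sqrt j\,\rceil$. Write a cell of $[0,2^j)^2$ as $(z',z'')$, where $z''$ consists of the last $i_j$ bits of both coordinates and $z'$ of the other bits. A *seed* is a list of affine maps $f$ over $\mathbb F_2$. Its *sample* is the set of cells such that $z''=f(z')$ for some $f$ in the list. The next lemma is standard universal hashing [8].

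**Lemma 3.** *Given fewer than $2^k$ subsets of $[0,2^j)^2$, each with at least $4^{i_j}$ cells, some seed of $k$ maps has a sample that meets them all.*

*Proof.* Take a set of exactly $4^{i_j}$ cells and one uniformly random affine map. Each cell is sampled with probability $4^{-i_j}$. For two distinct cells, these events are independent or disjoint. So the number $N$ of sampled cells satisfies $\mathbb EN=1$ and $\mathbb EN^2\le2$, whence $\Pr(N>0)\ge1/2$. Take $k$ independent maps and apply a union bound. ∎

### 3.4. Distributing work

A block can hand out many small tasks, each involving two of its records. A task need not be performed near the cells that it concerns.

**Lemma 4.** *Let $r\le2^{\ell-i}$ be a power of two, and let an $\ell$-block $C$ hold $r$ records of $Z$ bits. A* job *is a tuple $(a,b,t,v)$, where $a,b$ are indices of records, $t\in\{0,1\}^{2\ell}$, and $0\le v<2^Z$ is an integer. Its* key *is $(a,b,t)$ and its* value *is $v$. There are fields and tests on levels $i,\dots,\ell$, of cost*
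$$(1+r2^{h-\ell})\,Z\,\mathrm{poly}(\ell)$$
*at level $h$, with the following properties.*

*(i) If the tests pass, each $i$-block in $C$ holds at most five jobs, with true copies of their records. All these jobs have distinct keys, and $C$ holds the sum of their values.*

*(ii) Every family of at most $4^{\ell-i+1}$ jobs with distinct keys can be distributed in this way.*

*Proof.* Order the pairs $(a,b)$ by interleaving their bits. Order keys by their pair, then by $t$.

Each $h$-block holds an interval of keys, a partial sum, and $O(1+r2^{h-\ell})$ records with their indices. It checks that the intervals of its children are disjoint subintervals of its own, that their sums add up to its sum, and that their records are among its records. An $i$-block checks that its jobs have distinct keys in its interval, use records that it holds, and have values adding up to its sum. This gives (i).

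For (ii), go through the pairs in order. For each pair, list its jobs in order, followed by $4^{\ell-i}/r^2$ blank items. There are at most $5\cdot4^{\ell-i}$ items. Deal them out consecutively, five to each $i$-block, in depth-first order.

An $h$-block receives at most $5\cdot4^{h-i}$ consecutive items. They belong to at most $N=2+5r^24^{h-\ell}$ consecutive pairs. In the interleaved order, these pairs lie in at most two aligned squares of side less than $2\sqrt N$. So they involve $O(\sqrt N)=O(1+r2^{h-\ell})$ records. ∎

**Lemma 5.** *Let an $\ell$-block $C$ hold two partitions of itself, each into at most $4r_\ell$ pieces with programs of length $\mathrm{poly}(\ell)$. Suppose that $8r_\ell\le2^{\ell-i}$. Let $W\subseteq C$ be a set whose cells in any given $i$-block can be listed in time $\mathrm{poly}(\ell)$ from data held by all $i$-blocks of $C$. Then there are tests on levels $i,\dots,\ell$ that can be passed exactly when the two patterns agree on $W$. Their cost at level $h$ is $2^{(1-\varepsilon)h}\,\mathrm{poly}(\ell)$.*

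*Proof.* Apply Lemma 4 with the pieces as records. A job names a piece of the first partition, a piece of the second, and an $i$-block $t$. Let $R$ and $R'$ be their rectangles. The receiver checks that the value is $|R\cap R'\cap t|$ and that the two programs agree on $W\cap R\cap R'\cap t$. The block $C$ checks that the values add up to $4^\ell$.

The sets $R\cap R'\cap t$ partition $C$, and keys are distinct. So the total is $4^\ell$ only if every nonempty such set has been checked.

Conversely, extend the sides of all pieces and all $i$-blocks to full lines. They cut $C$ into at most $(8r_\ell+2^{\ell-i})^2\le4^{\ell-i+1}$ rectangles, and this bounds the number of jobs needed. The cost follows from $r_\ell2^{h-\ell}\le2\cdot2^{(1-\varepsilon)h}$. ∎

### 3.5. Using the tools to prove Theorem 1

Sofic shifts are effective, so it suffices to build a verifier for $X$ that satisfies Proposition 1.

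#### 3.5.1. Plan of the proof

Each block will hold the *least* description that agrees with a sample of its letters. As in the Occam's razor argument of [4], this description is wrong in few cells, and the block lists the corrections. The block also lists the cells where its description disagrees with those of its children or shows a forbidden pattern. The problem is to know that this last list is complete.

We give each block a score. Cheap tests ensure that the score is at least a value determined by the sample, and equality forces the list to be complete. A much larger block certifies the sum of these values, and compares it with the sum of the scores. This is a census argument in the spirit of [14, 16, 19, 22], applied to a lexicographic optimum as in [18].

These values are expensive to compute. However, most samples belong to a table that the larger block can compute once. The other samples are so rare that each can be given a large area for an exhaustive search.

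#### 3.5.2. Construction of the verifier

Fix a large $j_0$. With each $j\ge j_0$ we associate the levels
$$i=i_j,\qquad \mu=j^{c+1},\qquad g=\lfloor\varepsilon\mu/2\rfloor,\qquad m=m_j=\mu^{c+1}.$$
They satisfy $i<j<g<\mu<m$, and
$$m=\mathrm{poly}(i),\qquad j^c=o(g),\qquad \mu^c=o(m).\tag{1}$$

**The fields.** Each $j$-block $B$ with $j\ge j_0$ holds:

- two short descriptions $D_B$ and $L_B$;
- a set $E_B$ of at most $e_j=4^{i_j}r_j$ cells, each with a letter.

Let $y_B$ be the pattern of $L_B$ overwritten by $E_B$. At level $j_0$ we check directly that $y_B=x|_B$, by passing the letters upward.

For $j\ge j_0$, each $m_{j+1}$-block holds a seed of $2m_{j+1}+j^c+3$ maps, which defines a sample $S_j\subseteq[0,2^j)^2$. The seed is copied to all its subblocks of level at least $i_j$.

We now describe *stage $j$*, for $j>j_0$. It takes place separately in each $m$-block $M$. Both $S_j$ and $S_{j-1}$ are fixed throughout $M$. Let $S'$ be the union of the four copies of $S_{j-1}$ in the quadrants of $[0,2^j)^2$, and put $U=S_j\cup S'$.

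Let $L$ be a description of level $j$, and let $L_1,\dots,L_4$ be descriptions of level $j-1$ placed on the quadrants. Call a cell *suspicious* if either of the following holds:

- $L$ differs there from the corresponding $L_a$;
- it is the lower-left corner of a forbidden pattern of rank $j$ occurring in $L$.

Let $B$ be a $j$-block with children $B_1,\dots,B_4$. Write $\Phi_B$ for the set of suspicious cells of $(L_B,L_{B_1},\dots,L_{B_4})$. The block holds one more set $F_B$ of at most $(j^2+5)e_j$ cells. Its *score* $v_B$ is the integer obtained by concatenating
$$[L_B],\ [L_{B_1}],\ \dots,\ [L_{B_4}],\ 4^j-|F_B|$$
in fields of fixed width. It has $r_j\,\mathrm{poly}(j)$ bits.

For $\sigma\in A^U$, define the *ideal score* $v^*(\sigma)$ as follows. Take the least description of level $j$ that agrees with $\sigma$ on $S_j$. In each quadrant, take the least description of level $j-1$ that agrees with $\sigma$ on the copy of $S_{j-1}$. Form the score using the full set of suspicious cells. If one of the five descriptions is not short, put $v^*(\sigma)=0$ instead. By Lemma 2, $v^*$ is computable in time $2^{O(j^c)}$.

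**The tests.** Stage $j$ checks the following properties.

- **(A)** For each block $C\subseteq M$ of level greater than $j$, the pattern of $D_C$ agrees with the patterns of the descriptions $D$ of its children on the copy of $U$ in every $j$-block of $C$.
- **(B)** For each $j$-block $B$, the pattern of $D_B$ agrees with $L_B$ on $S_j$, and with $L_{B_1},\dots,L_{B_4}$ on $S'$.
- **(C)** For each $j$-block $B$, we have $F_B\subseteq\Phi_B$.
- **(D)** The sum of the scores of the $j$-blocks in $M$ is at most the number $\Sigma$ defined below.
- **(E)** For each $j$-block $B$, the pattern $y_B$ agrees with the patterns $y_{B_a}$ on $F_B$, on $E_B$ and on the four sets $E_{B_a}$. Moreover, no occurrence in $y_B$ of a forbidden pattern of rank $j$ has its corner in $F_B$ or meets $E_B$.

Tests (A) and (B) use Lemma 5, with $i$-blocks as receivers. Tests (C) and (E) are performed by $B$ itself, through $e_j\,\mathrm{poly}(j)$ evaluations and look-ups. The scores in (D) are added up the hierarchy.

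**The table.** For a $j$-block $t\subseteq M$, let $\sigma_t\in A^U$ be the word that $D_M$ gives on the copy of $U$ in $t$. The number $\Sigma$ will be a certified lower bound on $\sum_t v^*(\sigma_t)$.

A *generator* is a program of level $\mu$ together with an aligned square of side $2^j$ in $[0,2^\mu)^2$. Evaluating the program on the copy of $U$ in that square gives a word of $A^U$. Let $T$ be the set of these words.

By exhaustive search, $M$ computes $T$ in lexicographic order. For each $\tau\in T$ it also computes one generator and the number $v^*(\tau)$. By (1), this costs $2^{O(\mu^c)}=2^{o(m)}$.

The set $T$ contains the constant words. So the intervals from each $\tau\in T$ up to, but excluding, the next element of $T$ partition $A^U$. The last interval extends to the end of $A^U$.

The *bundle* $\beta(t)$ is the set of pieces of $D_M$ that meet $t$. Call $t$ *common* if $|\beta(t)|=1$ and $\sigma_t\in T$, and *rare* otherwise. The block $M$ uses Lemma 4 twice, each time with $2r_m\le2^{m-g}$ records.

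**Common blocks.** The receivers are the $j$-blocks. The records are the pieces of $D_M$ and, for each $\tau\in T$, one entry consisting of its generator and $v^*(\tau)$.

A job names a piece, an entry and a $j$-block $t$. The receiver checks that $t$ lies in the piece, that the value of the job is the one in the entry, and that the piece yields on $t$ the same word of $A^U$ as the generator.

For the last check, the receiver copies the piece, the generator and $t$ down to its own $i$-blocks, together with their positions in the receiver. These data have $\mathrm{poly}(j)$ bits. Each $i$-block compares the two programs on the $\mathrm{poly}(j)$ cells of $U$ that correspond to its position.

**Rare blocks.** The receivers are the $g$-blocks. The records are the intervals above, and at most $r_m$ guessed sets of at most $4^j$ pieces each. The block $M$ checks that these sets are distinct subsets of $D_M$.

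A job names a set, an interval and a $j$-block $t$. The receiver checks that the pieces of the set all meet $t$ and cover it, so that the set is $\beta(t)$. It computes $\sigma_t$ and checks that it lies in the interval. It checks that $t$ is rare, which now means that $|\beta(t)|>1$ or that $\sigma_t$ is not the first word of the interval. Finally it computes $v^*(\sigma_t)$ and checks that this is the value of the job. By (1), all this costs $2^{O(j^c)}=2^{o(g)}$.

We let $\Sigma$ be the total value of the jobs in both distributions. This completes the construction.

#### 3.5.3. The verifier is small

Stage $j$ and its seed use level $h$ only if $i_j\le h$, that is, $j\le h^2$. Each stage runs $\mathrm{poly}(j)$ procedures through a given block. So an $h$-block takes part in $\mathrm{poly}(h)$ procedures, and it suffices to bound the cost of each.

- Seeds, and the comparisons with generators, cost $\mathrm{poly}(h)$.
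- Each use of Lemma 5 costs $2^{(1-\varepsilon)h}\,\mathrm{poly}(h)$, since $\ell\le m=\mathrm{poly}(h)$.
- Descriptions and tests (C) and (E) cost $e_h\,\mathrm{poly}(h)=2^{(1-\varepsilon)h+o(h)}$. Adding scores, which happens only for $h\ge j$, costs no more.
- Preparing the records of $M$, at $h=m$, costs $r_h2^{o(h)}$.
- The distribution of rare blocks uses levels $h\ge g$ and records of $2^{O(j)}=2^{o(h)}$ bits. With the tests of its receivers, it costs $2^{(1-\varepsilon)h+o(h)}$.
- The distribution of common blocks uses levels $j\le h\le m$ and records of $Z=r_j\,\mathrm{poly}(j)\le2^{\varepsilon m/2}$ bits. It costs
$$(Z+2^{h-\varepsilon m}Z)\,\mathrm{poly}(h)\le2^{(1-\varepsilon/2)h}\,\mathrm{poly}(h).$$

Thus $V_h$ has size $O(2^{(1-\varepsilon/3)h})$. The construction is computable in $h$.

#### 3.5.4. The verifier accepts exactly the configurations of $X$

Fix a regular $\omega$.

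**Lemma 6.** *In an accepted labelling, $F_B=\Phi_B$ for every block $B$ of level $j>j_0$.*

*Proof.* Let $M$ be the $m$-block containing $B$. By (A), $D_B$ restricted to $U$ is $\sigma_B$.

By (B), each of the five descriptions in the score agrees with the relevant part of $\sigma_B$. So it is at least the corresponding least description, which is therefore short. If all five are the least ones, then (C) shows that the last field of $v_B$ is at least that of $v^*(\sigma_B)$. Hence
$$v_B\ge v^*(\sigma_B),$$
and equality forces $F_B=\Phi_B$.

Now consider an accepted job concerning a block $t$. Its value is $v^*(\sigma_t)$. In the first distribution, $t$ is common, and $t$ determines both the piece and the entry. In the second, $t$ is rare, and $t$ determines both the set and the interval. Keys are distinct, so each $t$ is counted at most once overall.

Ideal scores are nonnegative, so (D) gives
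$$\sum_{B\subseteq M}v_B\ \le\ \Sigma\ \le\ \sum_{B\subseteq M}v^*(\sigma_B).$$
Therefore $v_B=v^*(\sigma_B)$ for every $B$. ∎

**Lemma 7.** *If $(x,\omega)$ is accepted, then $x\in X$.*

*Proof.* We show by induction on the level that $y_B=x|_B$. This is checked directly at level $j_0$. At a higher level, (E) compares $y_B$ with the patterns $y_{B_a}$ on $F_B$, $E_B$ and the $E_{B_a}$. Any other cell $z$ is neither corrected nor, by Lemma 6, suspicious. So
$$y_B(z)=L_B(z)=L_{B_a}(z)=y_{B_a}(z)=x(z).$$

Suppose that a forbidden pattern of rank $j>j_0$ occurs in $x$ inside a $j$-block $B$. By (E), the occurrence avoids $E_B$, so it is also an occurrence in $L_B$. Its corner then lies in $\Phi_B=F_B$, contrary to (E).

Since $\omega$ is regular, any occurrence of a forbidden pattern in $x$ would be of this form for large $j$. ∎

**Lemma 8.** *If $x\in X$, then $(x,\omega)$ is accepted.*

*Proof.* For each block $B$ of level at least $j_0$, let $D_B$ be a short description of $x|_B$.

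*The seeds.* Fix an $m_{j+1}$-block. For each $j$-block in it and each piece of level $j$, consider the cells of the piece where its program differs from $x$ on that block. This gives at most
$$4^{m_{j+1}-j}\cdot4^{j+1}\cdot2^{j^c}=2^{2m_{j+1}+j^c+2}$$
subsets of $[0,2^j)^2$. By Lemma 3, we can choose the seed so that $S_j$ meets all those with at least $4^{i_j}$ cells.

*The lists.* Let $L_B$ be the least description that agrees with $x|_B$ on $S_j$. It is short, because $D_B$ is a candidate. By the choice of the seed, each of its pieces has fewer than $4^{i_j}$ wrong cells. Let $E_B$ correct them all, so that $|E_B|\le e_j$ and $y_B=x|_B$.

Every disagreement between $L_B$ and the $L_{B_a}$ lies in $E_B$ or in some $E_{B_a}$. Every forbidden pattern in $L_B$ meets $E_B$. Hence $|\Phi_B|\le(j^2+5)e_j$, and we may take $F_B=\Phi_B$.

Now (A), (B), (C) and (E) hold, and $v_B=v^*(\sigma_B)$. To obtain (D), we need one job for every $j$-block of $M$. There are at most $4^{m-j}$ common blocks, so Lemma 4 distributes their jobs. It remains to bound the number of rare blocks and the number of bundles.

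*Rare blocks are few.* Take a short description of level $\ell\ge j$. A $j$-block not contained in one piece meets a piece with a side shorter than $2^j$. Such a piece meets at most $2^{\ell-j}$ of the $j$-blocks. So at most $r_\ell2^{\ell-j}\le2^{(2-\varepsilon)\ell}$ of the $j$-blocks fail to lie in one piece.

A $j$-block is common if it lies in one piece of $D_M$ and also in one piece of $D_C$, where $C$ is the $\mu$-block containing it. The number of rare blocks is therefore at most
$$2^{(2-\varepsilon)m}+4^{m-\mu}\,2^{(2-\varepsilon)\mu}\ \le\ 2\cdot4^m2^{-\varepsilon\mu}\ \le\ 2\cdot4^{m-g}.$$
This is within the capacity of Lemma 4.

*Bundles are few.* We claim that every bundle $\beta(t)$ is also the bundle of a $j$-block containing the lower-left cell of some piece. This is clear if some piece contains $t$ or is contained in $t$.

Otherwise each piece of $\beta(t)$ is either wider and less tall than $t$, or taller and narrower. Pieces of different kinds would meet, so by symmetry we may assume that all are wider. Their horizontal projections are nested dyadic intervals. Choose a piece with the shortest projection. Every $j$-block in the row of $t$ that lies within this projection has bundle $\beta(t)$, and one of them contains the lower-left cell of the chosen piece. This proves the claim.

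Hence there are at most $r_m$ bundles, and $M$ can list them all. Every $j$-block then has its job, so $\Sigma=\sum_Bv^*(\sigma_B)=\sum_Bv_B$, and (D) holds. ∎

By Section 3.5.3 and Lemmas 7 and 8, Proposition 1 applies. This proves Theorem 1. ∎

## Conclusion

Theorem 1 proves the sufficient half of Destombes's conjecture for descriptions that give quick access to each letter. Theorem 2 indicates that quick printing is the wrong notion of efficiency. These results do not characterise all sofic shifts, and they leave two specific questions.

**Question 1.** Is there $\delta>0$ such that every effective shift whose $n\times n$ patterns have circuits of size $n^\delta$ is sofic? In our proof, the block $M$ holds a table exponential in the circuit size, while its own programs must fit into blocks below level $j$. These two requirements conflict for circuits of size $n^\delta$.

**Question 2.** Can the exponent $2/3$ in Theorem 2(a) be lowered to $0$? The existence of an effective printable shift that is not sofic would then be equivalent to an exponential lower bound on nondeterministic circuits for $\mathsf E$.
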